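\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}\ }

\title{Decomposing Circuit Varieties of Tame Paving Matroids:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

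\begin{document}
\maketitle

\begin{abstract}
Liwski proved that the irreducible components of the circuit variety of a tame paving matroid are the matroid varieties attached to its nice partitions, and used this to decompose conditional independence ideals with hidden variables. We give a short, self-contained proof of his theorem. The circuit variety is covered by finitely many images of vector bundles, and one linear system decides which of them give components. The same system describes nice partitions in terms of spanning trees. This makes the conditional independence decomposition explicit in every dimension $n\geq 3$, extending the known case $n=3$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

This paper concerns a decomposition theorem of Liwski \cite{Liw}, which links conditional independence (CI) models to matroids. We first recall the two questions behind it.

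\heading{Conditional independence ideals.}
Suppose that $X,Y_1,Y_2$ are observed random variables with $n,k,m$ states, and that $H_1,H_2$ are hidden variables with $s-1$ and $t-1$ states. The distribution of the observed variables is a $k\times m$ grid of vectors with $n$ entries. The statements
\[
X\perp\!\!\!\perp Y_1\mid\{Y_2,H_1\},\qquad X\perp\!\!\!\perp Y_2\mid\{Y_1,H_2\}
\]
force any $s$ vectors in a column, and any $t$ vectors in a row, to be linearly dependent. The corresponding minors generate the CI ideal; see \cite{CGMM}, and \cite{AALMS} for the case $s=2$. We take $s=t=n$ with $3\leq n\leq\min\{k,m\}$, and write $V_\Delta\subseteq(\CC^n)^{km}$ for the zero set of this ideal.

\begin{question}\label{q:ci}
What are the irreducible components of $V_\Delta$?
\end{question}

\heading{Matroids.}
The variety $V_\Delta$ is the circuit variety of a paving matroid whose dependent hyperplanes are the rows and columns of the grid. Each element lies on two of them. A paving matroid in which no element lies on more than two dependent hyperplanes is called \emph{tame}.

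\begin{question}\label{q:tame}
What are the irreducible components of the circuit variety $V_{\cC(M)}$ of a tame paving matroid $M$?
\end{question}

The following works are the closest to ours.
\begin{itemize}
\item[$\blacktriangleright$] The $3\times4$ grid with $n=3$ was decomposed in \cite{PS}, and geometrically in \cite{CMM} by lifting collinear points.
\item[$\blacktriangleright$] Liwski and Mohammadi \cite{LM} extended liftability to all paving matroids and answered Question~\ref{q:tame} when all proper submatroids are liftable.
\item[$\blacktriangleright$] Liwski \cite{Liw} answered Question~\ref{q:tame} in general, and Question~\ref{q:ci} explicitly for $n=3$.
\item[$\blacktriangleright$] Dewar, Liwski, Lundqvist and Mohammadi \cite{DLLM} characterized the liftable paving matroids by a hypergraph sparsity condition, in connection with Whiteley's scene analysis \cite{Whi89}.
\item[$\blacktriangleright$] Martin \cite{Mar} found the components of the space of plane pictures of a graph by cutting it into \emph{cellules} indexed by partitions; see also \cite{EM}. In rank three, his pictures are projectively dual to configurations of lines with marked intersection points.
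\end{itemize}

\heading{Strategy outline and our results.}
The only proof of Liwski's theorem that we know is the original one. It builds quasi-paving matroids by principal extensions and imports the irreducibility of tame paving matroid varieties from \cite{LM2}. It then perturbs an arbitrary point of $V_{\cC(M)}$ in several stages, using the Hall--Rado theorem and two propositions of \cite{LM}. Irredundancy requires a further argument.

We use none of these results. We choose hyperplanes first and vectors afterwards. This covers $V_{\cC(M)}$ by irreducible sets $X_\cQ$, one for each partition $\cQ$ of the dependent hyperplanes. It then suffices to look at a general point of $X_\cQ$, where a linear system tells us whether coinciding hyperplanes can be moved apart.

The sets $X_\cQ$ are modelled on Martin's cellules, and the linear system is the classical one of scene analysis. The partition by coinciding hyperplanes, and the fact that liftability is a closed condition, also appear in \cite{LM}. We prove everything we need about them.

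\heading{Our contributions.}
Our main contribution is the new proof of the following theorem \cite[Theorem~4.6]{Liw}. See Definitions~\ref{def:MQ} and~\ref{def:nice} for the terminology.

\begin{introthm}
For every tame paving matroid $M$, the irredundant irreducible decomposition of $V_{\cC(M)}$ is
\[
V_{\cC(M)}=\bigcup_{\cQ\ \mathrm{nice}}V_{M(\cQ)}.\tag{Theorem~\ref{thm:main}}
\]
\end{introthm}

The proof also leads to an explicit answer to Question~\ref{q:ci}. The case $n>3$ was left open in \cite[Section~5]{Liw}.

\begin{introthm}
The components of $V_\Delta$ correspond to the partitions of the set of rows and columns in which every block, consisting of $a$ rows and $b$ columns, satisfies
\[
ab\geq(n-1)(a+b-1)\qquad\text{and}\qquad(a=k\iff b=m).\tag{Theorem~\ref{thm:grid}}
\]
\end{introthm}

\heading{Outline.}
Section~\ref{sec:prelim} fixes notation and restates liftability as a linear system. Section~\ref{sec:quasi} treats quasi-paving matroids. Section~\ref{sec:decomp} states the main theorem and relates nice partitions to spanning trees. Sections~\ref{sec:ci} and~\ref{sec:lines} contain the applications, and Section~\ref{sec:proof} proves the main theorem. That proof consists of Lemma~\ref{lem:lift}, Proposition~\ref{prop:quasi} and Section~\ref{sec:proof}, and can be read without the applications.

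\section{Preliminaries}\label{sec:prelim}

We write $[d]=\{1,\dots,d\}$. The words open, closed and dense refer to the Zariski topology. We assume $n\geq2$ throughout. Nothing is lost, since in rank one there is a single partition $\cQ$, and $V_{\cC(M)}=V_{M(\cQ)}$ is a linear space.

\subsection{Matroids}

For a tuple of vectors $\gamma=(\gamma_1,\dots,\gamma_d)$ and $S\subseteq[d]$, let $\gamma_S$ be the span of $\{\gamma_p:p\in S\}$.

\begin{definition}
Let $N$ be a matroid on $[d]$ of rank at most $n$.
\begin{itemize}
\item[$\blacktriangleright$] The \emph{realization space} $\Gamma_N$ consists of the $\gamma\in(\CC^n)^d$ whose linearly dependent subfamilies are exactly the dependent sets of $N$. Its closure is the \emph{matroid variety} $V_N$.
\item[$\blacktriangleright$] The \emph{circuit variety} $V_{\cC(N)}$ consists of the $\gamma\in(\CC^n)^d$ in which every circuit of $N$ is linearly dependent.
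\end{itemize}
\end{definition}

The vectors lie in $\CC^n$ even if $N$ has smaller rank, as the statement of the main theorem requires.

\subsection{Paving matroids}

A matroid $M$ of rank $n$ is \emph{paving} if it has no circuit with fewer than $n$ elements. Its \emph{dependent hyperplanes} are its flats of rank $n-1$ with at least $n$ elements, and $\cL$ denotes the set of them. Two members of $\cL$ share at most $n-2$ elements. Conversely, any family of two or more sets of size at least $n$ with this property is the set of dependent hyperplanes of a paving matroid of rank $n$ \cite[Proposition~2.1.24]{Oxl}. The circuits of size $n$ are the $n$-subsets of members of $\cL$, so
\begin{equation}\label{eq:V}
V_{\cC(M)}=\{\gamma\in(\CC^n)^d:\dim\gamma_\ell\leq n-1\text{ for all }\ell\in\cL\}.
\end{equation}

For $Q\subseteq\cL$, put $H_Q=\bigcup_{\ell\in Q}\ell$. If $|Q|\geq2$, let $M^Q$ be the paving matroid of rank $n$ on $H_Q$ whose set of dependent hyperplanes is $Q$.

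\subsection{Liftable paving matroids}

\begin{definition}[\cite{LM}]
A paving matroid $N$ of rank $n$ is \emph{liftable} if the following holds. Whenever a tuple $(\gamma_p)$ indexed by its ground set spans a hyperplane of $\CC^n$, and $q$ is a vector outside that hyperplane, there are scalars $z_p$ such that $(\gamma_p+z_pq)$ lies in $V_{\cC(N)}$ and spans $\CC^n$.
\end{definition}

Fix a paving matroid $M$ of rank $n$ on $[d]$. Write $\gamma_p=(x_p,z_p)\in\CC^{n-1}\times\CC$, and $\gamma=(x,z)$ for short. We call $x$ \emph{full} if $x_\ell=\CC^{n-1}$ for every $\ell\in\cL$. The full tuples form a dense open subset of $(\CC^{n-1})^d$.

If $x$ is full, then $\dim\gamma_\ell\leq n-1$ holds exactly when $\gamma_\ell$ is the graph of a linear form $f_\ell$ on $\CC^{n-1}$. This form is unique, and $z_p=f_\ell(x_p)$ for $p\in\ell$. For $Q\subseteq\cL$ and arbitrary $x$, we therefore consider the following linear system in unknown linear forms $(f_\ell)_{\ell\in Q}$:
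\begin{equation}\label{eq:sys}
f_\ell(x_p)=f_{\ell'}(x_p)\qquad\text{for all distinct }\ell,\ell'\in Q\text{ and all }p\in\ell\cap\ell'.
\end{equation}

\begin{definition}
The tuple $x$ is \emph{$Q$-rigid} if every solution of \eqref{eq:sys} is constant, meaning that $f_\ell$ does not depend on $\ell\in Q$.
\end{definition}

The constant solutions form a space of dimension $n-1$. Hence $Q$-rigidity is a lower bound on the rank of \eqref{eq:sys}, and is an open condition on $x$. It involves only those $x_p$ for which $p$ lies on two members of $Q$.

\begin{lemma}\label{lem:lift}
Let $|Q|\geq2$. Then $M^Q$ is not liftable if and only if some $x$ is $Q$-rigid.
\end{lemma}

\begin{proof}
A \emph{lift} of $x$ is a vector $z\in\CC^{H_Q}$ such that $(x_p,z_p)_{p\in H_Q}\in V_{\cC(M^Q)}$. Call it \emph{trivial} if $z_p=f(x_p)$ for a single linear form $f$. Let $O$ be the set of $x$ that satisfy $x_{H_Q}=\CC^{n-1}$ and have only trivial lifts. In the definition of liftability, we may choose coordinates in which the hyperplane is $\CC^{n-1}\times\{0\}$ and $q=e_n$. Thus $M^Q$ is not liftable exactly when $O\neq\emptyset$.

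Expanding $n\times n$ minors along the last row shows that the lifts are the solutions of a homogeneous linear system with coefficients polynomial in $x$. When $x_{H_Q}=\CC^{n-1}$, the trivial lifts form a space of dimension $n-1$. So $O$ is defined by lower bounds on ranks, and is open.

For full $x$, the rule $z_p=f_\ell(x_p)$ is a bijection between lifts and solutions of \eqref{eq:sys}, under which trivial lifts correspond to constant solutions. Hence $O$ and the open set of $Q$-rigid tuples agree on a dense set. They are therefore both empty or both nonempty.
\end{proof}

\section{Quasi-paving matroids}\label{sec:quasi}

Let $\cH=(H_1,\dots,H_r)$ be a family of subsets of $[d]$ such that no element belongs to three of them. Consider the sets $I\subseteq[d]$ satisfying
\begin{equation}\label{eq:ind}
|I|\leq n,\qquad|I\cap H_i|\leq n-1,\qquad|I\cap H_i\cap H_j|\leq n-2\qquad\text{for all }i\text{ and all }j\neq i.
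\end{equation}
The minimal sets violating \eqref{eq:ind} are the $(n-1)$-subsets of some $H_i\cap H_j$, the $n$-subsets of some $H_i$ containing none of those, and the $(n+1)$-sets containing neither kind. These are the circuits of the \emph{quasi-paving matroid} of $\cH$, as defined in \cite[Theorem~3.1]{Liw}. We obtain its existence, realizability and irreducibility together.

\begin{definition}
Let $X_\cH$ be the set of $\gamma\in(\CC^n)^d$ for which there are pairwise distinct hyperplanes $W_1,\dots,W_r\subset\CC^n$ with $\gamma_{H_i}\subseteq W_i$ for all $i$.
\end{definition}

A subspace of dimension at most $n-2$ lies in infinitely many hyperplanes. Therefore
\begin{equation}\label{eq:X}
\gamma\in X_\cH\iff\text{no $\gamma_{H_i}$ equals $\CC^n$, and no two of them are the same hyperplane.}
\end{equation}

\begin{proposition}\label{prop:quasi}
The sets satisfying \eqref{eq:ind} are the independent sets of a matroid $N$. The set $X_\cH$ is irreducible and contains $\Gamma_N$ as a dense subset. In particular, $V_N=\overline{X_\cH}$ is irreducible.
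\end{proposition}

\begin{proof}
Once distinct hyperplanes $W_1,\dots,W_r$ are fixed, each $\gamma_p$ ranges freely over the intersection of at most two of them. The dimension of this intersection does not depend on the hyperplanes. So the pairs $(W,\gamma)$ form a vector bundle over the irreducible variety of $r$-tuples of distinct hyperplanes. Its image $X_\cH$ is irreducible.

A set violating \eqref{eq:ind} is dependent at every point of $X_\cH$, since $\dim W_i=n-1$ and $\dim(W_i\cap W_j)=n-2$. Conversely, let $I$ satisfy \eqref{eq:ind}. Choose the $\gamma_p$ with $p\in I$ linearly independent, and set all other $\gamma_p$ to zero. Then
\[
\dim\gamma_{H_i}=|I\cap H_i|\leq n-1,\qquad\dim(\gamma_{H_i}\cap\gamma_{H_j})=|I\cap H_i\cap H_j|\leq n-2,
\]
so $\gamma\in X_\cH$ by \eqref{eq:X}. Thus $I$ is independent on a nonempty open subset of $X_\cH$.

On the intersection of these finitely many open subsets, the independent sets are exactly those satisfying \eqref{eq:ind}. Hence $N$ is a matroid, and $\Gamma_N\cap X_\cH$ is dense in $X_\cH$. Finally, \eqref{eq:X} depends only on the ranks of the sets $H_i$ and $H_i\cup H_j$. Since it holds for one realization of $N$, it holds for all of them.
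\end{proof}

\section{Decomposition of circuit varieties}\label{sec:decomp}

From now on, $M$ is a tame paving matroid of rank $n$ on $[d]$. The next two definitions are those of \cite{Liw}.

\begin{definition}\label{def:MQ}
Let $\cQ$ be a partition of $\cL$. By tameness, no element belongs to three members of the family $\cH=(H_Q)_{Q\in\cQ}$. We write $M(\cQ)$ for the quasi-paving matroid of this family, and $X_\cQ$ for $X_\cH$.
\end{definition}

\begin{definition}\label{def:nice}
A partition $\cQ$ of $\cL$ is \emph{nice} if every block $Q\in\cQ$ has the following two properties:
\begin{itemize}
\item[(i)] if $|Q|\geq2$, then $M^Q$ is not liftable;
\item[(ii)] $H_Q$ contains no member of $\cL\setminus Q$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
The variety $V_{M(\cQ)}$ is an irreducible component of $V_{\cC(M)}$ if and only if $\cQ$ is nice. Every component arises from exactly one nice partition. Thus
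\[
V_{\cC(M)}=\bigcup_{\cQ\ \mathrm{nice}}V_{M(\cQ)}
\]
is the irredundant irreducible decomposition of $V_{\cC(M)}$.
\end{theorem}

We prove this in Section~\ref{sec:proof}. For the applications, we first translate condition (i) into graph theory. Let $\cG(Q)$ be the multigraph with vertex set $Q$ in which each $p\in\ell\cap\ell'$ is an edge joining $\ell$ and $\ell'$.

The next result is a counterpart, for tame matroids, of the general liftability criterion in \cite{DLLM}. Its proof is the argument of White and Whiteley for frames \cite{WW,Whi88}, applied to \eqref{eq:sys}.

\begin{proposition}\label{prop:trees}
Let $|Q|\geq2$. Then $M^Q$ is not liftable if and only if $\cG(Q)$ has $n-1$ edge-disjoint spanning trees.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:lift}. Given such trees $T_1,\dots,T_{n-1}$, choose $x$ with $x_p=e_i$ for all $p\in T_i$. Then \eqref{eq:sys} forces $f_\ell(e_i)$ to be independent of $\ell$ for each $i$, so $x$ is $Q$-rigid.

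Conversely, let $x$ be $Q$-rigid and fix $\ell_0\in Q$. After we set $f_{\ell_0}=0$, the system \eqref{eq:sys} has only the zero solution. In the unknowns $f_\ell(e_i)$, its matrix is
\[
(D_1A\mid\cdots\mid D_{n-1}A).
\]
Here $A$ is a signed edge--vertex incidence matrix of $\cG(Q)$ with the column $\ell_0$ removed, and $D_i$ is the diagonal matrix of the $i$-th coordinates of the $x_p$. The matrix has full column rank. Expand a nonzero minor that uses all columns along the $n-1$ column blocks. A nonzero term gives $n-1$ disjoint sets of $|Q|-1$ edges, each indexing independent rows of $A$. Such a set contains no cycle, so it is a spanning tree.
\end{proof}

\begin{example}
The quadrilateral set is the rank-three matroid of four general lines and their six intersection points. Here $\cG(\cL)=K_4$, which has two edge-disjoint spanning trees, whereas $K_2$ and $K_3$ do not. The nice partitions are therefore the partition into singletons and the partition with one block. The components are the matroid varieties of the quadrilateral set and of the uniform matroid $U_{2,6}$.
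\end{example}

\section{Decomposition of CI ideals}\label{sec:ci}

Let $3\leq n\leq\min\{k,m\}$, and let $R$ and $C$ be the sets of rows and columns of the $k\times m$ grid. Two members of $R\cup C$ share at most one element, so $R\cup C$ is the set of dependent hyperplanes of a tame paving matroid $G_{k,m}$ of rank $n$. By \eqref{eq:V}, its circuit variety is $V_\Delta$.

We use the theorem of Tutte and Nash-Williams \cite{Tut,NW}: a finite multigraph has $c$ edge-disjoint spanning trees if and only if, for every partition of its vertices into $r$ parts, at least $c(r-1)$ edges join different parts. The following consequence is well known.

\begin{lemma}\label{lem:pack}
A complete or complete bipartite graph with $v\geq2$ vertices and $e$ edges has $c$ edge-disjoint spanning trees if and only if $e\geq c(v-1)$.
\end{lemma}

\begin{proof}
The inequality is clearly necessary. Suppose that $\rho=e/(v-1)\geq c$. This ratio is $a/2$ for $K_a$ and $ab/(a+b-1)$ for $K_{a,b}$, and both expressions are nondecreasing in $a,b\geq1$. Hence every nonempty vertex set $S$ spans at most $\rho(|S|-1)$ edges. For a partition into $r$ parts, the number of edges between different parts is then at least $e-\rho(v-r)=\rho(r-1)\geq c(r-1)$.
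\end{proof}

\begin{theorem}\label{thm:grid}
The irredundant irreducible decomposition of $V_\Delta$ is
\[
V_\Delta=\bigcup_{\cQ}V_{G_{k,m}(\cQ)},
\]
where $\cQ$ runs over the partitions of $R\cup C$ in which every block, consisting of $a$ rows and $b$ columns, satisfies:
\begin{itemize}
\item[\textup{(i)}] $ab\geq(n-1)(a+b-1)$;
\item[\textup{(ii)}] $a=k$ if and only if $b=m$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to match these conditions with those of Definition~\ref{def:nice}. Singleton blocks satisfy both versions of (i). For a larger block $Q$ we have $\cG(Q)=K_{a,b}$, and the two versions agree by Proposition~\ref{prop:trees} and Lemma~\ref{lem:pack}. A row outside $Q$ is contained in $H_Q$ exactly when $Q$ contains every column, and likewise with rows and columns exchanged. This gives (ii).
\end{proof}

\begin{example}
Condition (i) can be written as $(a-n+1)(b-n+1)\geq(n-1)(n-2)$.
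\begin{itemize}
\item For $n=3$, a block that is not a singleton must have $a,b\geq3$ and $(a,b)\neq(3,3)$. This recovers the decomposition in \cite[Section~5]{Liw}.
\item For $n=4$, such a block must have $a,b\geq4$ and $(a-3)(b-3)\geq6$. Thus $V_\Delta$ has one component for the $5\times5$ grid, two for the $5\times6$ grid, and $2+6\cdot7=44$ for the $6\times7$ grid.
\end{itemize}
\end{example}

\section{Variety from \texorpdfstring{$m$}{m} lines in \texorpdfstring{$\mathbb{P}^2$}{P2}}\label{sec:lines}

For $m\geq4$, let $L_m$ be the rank-three paving matroid on the pairwise intersection points of $m$ general lines, with those lines as its dependent hyperplanes. We also recover the result of \cite[Section~6]{Liw}.

\begin{theorem}
The irreducible components of $V_{\cC(L_m)}$ are the varieties $V_{L_m(\cQ)}$, one for each partition $\cQ$ of the lines that has no block of size $2$, $3$ or $m-1$.
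\end{theorem}

\begin{proof}
A block $Q$ of size $a\geq2$ has $\cG(Q)=K_a$. By Lemma~\ref{lem:pack}, this graph has two edge-disjoint spanning trees exactly when $a\geq4$. A line outside $Q$ is contained in $H_Q$ exactly when $Q$ consists of all the other lines. Now apply Proposition~\ref{prop:trees} and Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We need one observation about condition (ii) of Definition~\ref{def:nice}.

\begin{lemma}\label{lem:rank}
Let $\ell\in Q\in\cQ$, and suppose that $\ell\not\subseteq H_{Q'}$ for every block $Q'\neq Q$. Then $\ell$ has rank $n-1$ in $M(\cQ)$.
\end{lemma}

\begin{proof}
The rank is at most $n-1$ because $\ell\subseteq H_Q$. Take an $(n-1)$-subset $I\subseteq\ell$. If $I$ is dependent, then $I\subseteq H_{Q'}$ for some $Q'\neq Q$ by \eqref{eq:ind}. In that case $n\geq3$, since dependent hyperplanes are disjoint in rank two. Replace one element of $I$ by an element of $\ell\setminus H_{Q'}$. The new set is not contained in $H_{Q'}$. It is not contained in $H_{Q''}$ for any third block $Q''$ either, because it still meets $H_Q\cap H_{Q'}$. So it is independent.
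\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Write $V=V_{\cC(M)}$ and $V_\cQ=V_{M(\cQ)}$. By Proposition~\ref{prop:quasi}, $V_\cQ=\overline{X_\cQ}$ is irreducible, and by \eqref{eq:V} it is contained in $V$.

Given $\gamma\in V$, choose a hyperplane containing $\gamma_\ell$ for each $\ell\in\cL$, and group together the $\ell$ that receive the same hyperplane. This gives a partition $\cQ$ with $\gamma\in X_\cQ$. So $V$ is the finite union of the $V_\cQ$, and every component of $V$ is one of them. We now decide which $V_\cQ$ are components.

\heading{Case 1. Condition (ii) fails.}
Suppose that $\ell\subseteq H_Q$ with $\ell\notin Q$. Then $\ell$ lies in the unions of two different blocks, so $\dim\gamma_\ell\leq n-2$ on $V_\cQ$.

Form $\cQ^*$ by moving $\ell$ into $Q$, discarding its old block if that becomes empty. The union of each block stays the same or shrinks, so $X_\cQ\subseteq X_{\cQ^*}$. Each element of $\ell$ also lies on a member of $Q$, so by tameness $\ell$ meets no dependent hyperplane outside its new block. By Lemma~\ref{lem:rank}, $\dim\gamma_\ell=n-1$ at a realization of $M(\cQ^*)$. Hence $V_\cQ\subsetneq V_{\cQ^*}$, and $V_\cQ$ is not a component.

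\medskip
Assume from now on that $\cQ$ satisfies (ii). By Lemma~\ref{lem:rank}, every $\gamma_\ell$ is a hyperplane at a realization $\gamma$ of $M(\cQ)$. Applying an element of $\mathrm{GL}_n(\CC)$, we can arrange that none of these hyperplanes contains $e_n$. Therefore
\[
X_\cQ^\circ=\{(x,z)\in X_\cQ:x\text{ is full}\}
\]
is a nonempty open subset of $X_\cQ$, and so is dense in $V_\cQ$.

Recall that if $\gamma=(x,z)\in V$ and $x$ is full, then each $\gamma_\ell$ is the graph of a linear form $f_\ell$, and these forms satisfy \eqref{eq:sys} for all of $\cL$. For such $\gamma$, the definition of $X_\cQ$ reads
\begin{equation}\label{eq:blocks}
\gamma\in X_\cQ\iff\bigl(f_\ell=f_{\ell'}\text{ exactly when $\ell$ and $\ell'$ lie in the same block of }\cQ\bigr).
\end{equation}

\heading{Case 2. Condition (ii) holds and condition (i) fails.}
Let $Q$ be a block with $|Q|\geq2$ and $M^Q$ liftable. Take any $\gamma=(x,z)\in X_\cQ^\circ$, with forms $f_\ell$. By Lemma~\ref{lem:lift}, the system \eqref{eq:sys} for $Q$ has a nonconstant solution $(g_\ell)_{\ell\in Q}$. Put $g_\ell=0$ for $\ell\notin Q$, and for small $t\in\CC$ let
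\[
f_\ell^t=f_\ell+tg_\ell.
\]

We move $x$ so that these forms satisfy \eqref{eq:sys} for all of $\cL$. By tameness, each $x_p$ occurs in at most one equation, so the elements can be treated separately.
\begin{itemize}
\item If $p\in\ell\cap\ell'$ with $\ell,\ell'$ in different blocks, let $h^t=f^t_\ell-f^t_{\ell'}$. Then $h^0(x_p)=0$, and $h^0\neq0$ by \eqref{eq:blocks}. Choose $v$ with $h^0(v)\neq0$ and set
\[
x_p^t=x_p-\frac{h^t(x_p)}{h^t(v)}\,v,\qquad\text{so that }h^t(x_p^t)=0.
\]
\item For every other $p$, set $x_p^t=x_p$. If $p\in\ell\cap\ell'$ with $\ell,\ell'$ in the same block, then $f^t_\ell-f^t_{\ell'}=t(g_\ell-g_{\ell'})$ already vanishes at $x_p$.
\end{itemize}
We may now define $z_p^t=f_\ell^t(x_p^t)$ for any $\ell$ containing $p$, and $z_p^t=z_p$ if there is no such $\ell$. Then $\gamma^t=(x^t,z^t)$ lies in $V$ and tends to $\gamma$ as $t\to0$.

For small $t\neq0$, the tuple $x^t$ is full and the forms $f^t_\ell$ with $\ell\in Q$ are not all equal. So $\gamma^t_{H_Q}=\CC^n$, and $\gamma^t\notin V_\cQ$. If $V_\cQ$ were a component, then $\gamma^t$ would lie in the union of the other components, and so would its limit $\gamma$. That union would then contain the dense subset $X_\cQ^\circ$ of $V_\cQ$, which is impossible. Hence $V_\cQ$ is not a component.

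\heading{Case 3. The partition is nice.}
Let $U$ be the set of $\gamma=(x,z)\in V$ such that
\begin{itemize}
\item[(a)] $x$ is full;
\item[(b)] $\gamma_{\ell\cup\ell'}=\CC^n$ whenever $\ell$ and $\ell'$ lie in different blocks;
\item[(c)] $x$ is $Q$-rigid for every block $Q$ with $|Q|\geq2$.
\end{itemize}
The set $U$ is open in $V$. At a point of $U$, the forms $f_\ell$ agree within each block by (c), and differ between blocks by (b). So $U\subseteq X_\cQ$ by \eqref{eq:blocks}.

We claim that $U$ is nonempty. Conditions (a) and (b) hold on $X_\cQ^\circ$. Since $X_\cQ$ is irreducible, it suffices to satisfy the open condition (c) on $X_\cQ$ for one block $Q$ at a time. Lemma~\ref{lem:lift} provides a $Q$-rigid tuple $x$. Put $\gamma_p=(x_p,0)$ if $p$ lies on two members of $Q$, and $\gamma_p=0$ otherwise. This leaves the system \eqref{eq:sys} for $Q$ unchanged. Moreover $\gamma_{H_Q}\neq\CC^n$, and by tameness $\gamma_{H_{Q'}}=0$ for every other block $Q'$. So $\gamma\in X_\cQ$ by \eqref{eq:X}, which proves the claim.

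The irreducible closed set $V_\cQ$ thus contains a nonempty open subset of $V$. It is therefore a component.

\heading{Distinctness of the components.}
Let $\cQ$ be nice. If $\ell$ and $\ell'$ lie in the same block, then $\dim\gamma_{\ell\cup\ell'}\leq n-1$ on all of $V_\cQ$. If they do not, this inequality fails on $X_\cQ^\circ$. Hence $V_\cQ$ determines $\cQ$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AALMS} P. Alexandersson, Y. Alexandr, E. Liwski, F. Mohammadi and P. Semnani, \emph{Decomposing determinantal varieties from statistics via matroid theory}, arXiv:2601.15128.

\bibitem{CGMM} O. Clarke, K. Grace, F. Mohammadi and H. J. Motwani, \emph{Matroid stratifications of hypergraph varieties, their realization spaces, and discrete conditional independence models}, arXiv:2103.16550.

\bibitem{CMM} O. Clarke, G. Masiero and F. Mohammadi, \emph{Liftable point-line configurations: defining equations and irreducibility of associated matroid and circuit varieties}, arXiv:2402.07737.

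\bibitem{DLLM} S. Dewar, E. Liwski, S. Lundqvist and F. Mohammadi, \emph{Matroid liftability and Oxley--Wang derived matroids, with connections to scene analysis}, arXiv:2610.01854.

\bibitem{EM} T. Enkosky and J. L. Martin, \emph{Graph varieties in high dimension}, arXiv:1006.5864.

\bibitem{Liw} E. Liwski, \emph{Decomposing conditional independence ideals with hidden variables: a matroid-theoretic approach}, arXiv:2510.12570.

\bibitem{LM} E. Liwski and F. Mohammadi, \emph{Paving matroids: defining equations and associated varieties}, arXiv:2403.13718.

\bibitem{LM2} E. Liwski and F. Mohammadi, \emph{Solvable and nilpotent matroids: realizability and irreducible decomposition of their associated varieties}, arXiv:2408.12784.

\bibitem{Mar} J. L. Martin, \emph{Geometry of graph varieties}, Trans. Amer. Math. Soc. 355 (2003), 4151--4169.

\bibitem{NW} C. St. J. A. Nash-Williams, \emph{Edge-disjoint spanning trees of finite graphs}, J. London Math. Soc. 36 (1961), 445--450.

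\bibitem{Oxl} J. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{PS} G. Pfister and A. Steenpass, \emph{On the primary decomposition of some determinantal hyperedge ideal}, J. Symbolic Comput. 103 (2021), 14--21.

\bibitem{Tut} W. T. Tutte, \emph{On the problem of decomposing a graph into $n$ connected factors}, J. London Math. Soc. 36 (1961), 221--230.

\bibitem{WW} N. White and W. Whiteley, \emph{The algebraic geometry of motions of bar-and-body frameworks}, SIAM J. Algebraic Discrete Methods 8 (1987), 1--32.

\bibitem{Whi88} W. Whiteley, \emph{The union of matroids and the rigidity of frameworks}, SIAM J. Discrete Math. 1 (1988), 237--255.

\bibitem{Whi89} W. Whiteley, \emph{A matroid on hypergraphs, with applications in scene analysis and geometry}, Discrete Comput. Geom. 4 (1989), 75--95.

\end{thebibliography}

\end{document}
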